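# Chaos and Thermalization in the Yang-Mills Limit of the Quartic Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-component Yang-Mills mechanics is the limit $\alpha=1$ of a quartic oscillator whose Lyapunov exponent has been used to estimate a thermalization time. We treat this limit analytically, with no ergodic hypothesis. The microcanonical mean of the exponent, and with it the Kolmogorov-Sinai entropy, is $O(1/|\log(1-\alpha)|)$ and so vanishes in the limit. Nevertheless the orbits with positive exponent fill a set of full Hausdorff dimension at $\alpha=1$, and every small positive number occurs as an exponent. Electric and magnetic energies reach equipartition in probability for every ensemble with a density, but in general not exponentially fast. For single orbits, each of the four combinations of chaos or no chaos with equipartition or no equipartition occurs on a set of full dimension.

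---

Homogeneous $SU(2)$ gauge fields form a mechanical system, Yang-Mills classical mechanics (YMCM), whose simplest nontrivial sector is a particle in the potential $x^2y^2/2$ [1]. Yang-Mills chaos has been proposed as a mechanism for the thermalization of gluon fields [2,3]. Chirikov and Shepelyansky [4] measured a positive Lyapunov exponent in YMCM, Nikolaevskii and Shchur [5] found intersecting separatrices numerically, and Ziglin [6] proved that there is no second meromorphic integral. Dahlqvist and Russberg [7] found very small stable islands numerically, so ergodicity cannot be assumed.

Bannur [3] closed the channels of the potential with a term proportional to $1-\alpha$. At $\alpha=0.99$ he computed $\lambda\approx0.4E$, where $E^4=g^2\varepsilon$ and $\varepsilon$ is the energy density. He took this as the Yang-Mills value, estimated the thermalization time as $1/\lambda$, and obtained equipartition from ergodicity. Finite runs at $\alpha=1$ also give positive exponents [8]. However, the energy shell at $\alpha=1$ has infinite volume [9]. Chirikov [10] observed heuristically that in such open potentials the exponents per unit time and per oscillation behave very differently.

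This letter deals with $\alpha=1$ and its neighbourhood by proof. Theorem 1 shows that the mean exponent tends to zero as $\alpha\to1$. Theorem 2 shows that the chaotic set still has full dimension. Theorems 3 and 4 determine in what sense equipartition holds. We know of no earlier proof of these statements.

Several ingredients come from earlier work. The adiabatic return map and its twist were derived formally by Chirikov [10] for a massive analogue of the model. The amplification of an oscillator whose frequency passes through zero is treated in [11]. Full dimension is obtained from unbounded expansion, as De Simoi [12] did for Fermi acceleration. Gorodetski [13] proved full dimension of the stochastic sea of the standard map at generic large parameters.

The Hamiltonian of [3] is
$$H=\tfrac12(p_x^2+p_y^2)+\tfrac12x^2y^2+\tfrac{\kappa}{4}(x^4+y^4),\qquad \kappa=\frac{1-\alpha}{3},\quad 0\le\alpha\le1. \tag{1}$$
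At $\alpha=1$ the quantities $p_x^2,p_y^2,x^2y^2$ are $g^2$ times the squared fields $E_1^2,E_2^2,B_3^2$. Write $q=(x,y)$ and $z=(q,p)$, and let $\varphi^t$ be the flow. The scaling $S_a(q,p)=(aq,a^2p)$ satisfies $\varphi^tS_a=S_a\varphi^{at}$. It is therefore enough to work on $\Sigma=\{H=1/2\}$. To pass to $H=E^4$, multiply all rates by $2^{1/4}E$.

On $\Sigma$ we have $|p|\le1$, $|xy|\le1$ and $\kappa x^4\le2$. The Liouville measure is $d\mu=dx\,dy\,d\psi$, where $\psi$ is the direction of $p$. We denote the time average over $[0,t]$ by $\langle\cdot\rangle_t$ and put
$$\lambda(z)=\limsup_{t\to\infty}\frac1t\log\|D\varphi^t(z)\|\ \ge 0,$$
with the Euclidean norm on $\mathbb R^4$. The letters $c,C$ denote positive constants, and $\asymp$ means equality up to such constants.

The four channels are equivalent by symmetry. In the channel $x\ge2$ we use the canonical variables
$$x,\qquad P=p_x-\frac{yp_y}{2x},\qquad W=(Y,\Pi)=\Big(\sqrt x\,y,\ \frac{p_y}{\sqrt x}\Big)=\sqrt{2I}\,(\sin\theta,\cos\theta).$$
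With $v=p_x=P+Y\Pi/(2x)$, the equations of motion are
$$\begin{aligned}
\dot x&=v, & \dot P&=-I+\frac{vY\Pi}{2x^2}-\kappa x^3+\frac{\kappa Y^4}{2x^3},\\
\dot Y&=x\Pi+\frac{vY}{2x}, & \dot\Pi&=-xY-\frac{v\Pi}{2x}-\frac{\kappa Y^3}{x^2},\\
\dot I&=\frac{v(Y^2-\Pi^2)}{2x}-\frac{\kappa Y^3\Pi}{x^2}. &&
\end{aligned}\tag{2}$$

**Theorem 1.** *There is a constant $C$, independent of $\alpha\in[0,1]$, such that*
$$\lambda(z)\le C\limsup_{t\to\infty}\big\langle(1+|q|)^{-1/2}\big\rangle_t\quad\text{for every }z\in\Sigma,\qquad \int_\Sigma\lambda\,d\mu\le C. \tag{3}$$
*For $\alpha<1$, the Kolmogorov-Sinai entropy $h$ of the normalized Liouville measure satisfies*
$$h\le\frac1{\mu(\Sigma)}\int_\Sigma\lambda\,d\mu\le\frac{C}{\log\big(3/(1-\alpha)\big)}. \tag{4}$$
*For $\alpha=1$ we have $\mu(\Sigma)=\infty$, while $\mu\{\lambda>s\}\le C/s$ for every $s>0$.*

*Proof.* In the channel, measure a tangent vector of $\mathbb R^4$ by
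$$N^2=|\delta W|^2+\delta x^2+x\,\delta P^2+x^2\,\delta I^2,\qquad \delta I=W\cdot\delta W.$$
On $\Sigma$ we have $|W|\le x^{-1/2}$, $|v|\le1$ and $\kappa\le2x^{-4}$. Varying the definition of $v$ and the equations (2) gives
$$|\delta v|\le Cx^{-1/2}N,\qquad |\delta\dot P|\le Cx^{-1}N,\qquad |\delta\dot I|\le Cx^{-3/2}N,$$
$$|\delta\dot W-x(\delta\Pi,-\delta Y)|\le Cx^{-1/2}N.$$
The rotation $x(\delta\Pi,-\delta Y)$ does not change $|\delta W|$. The weights $x$ and $x^2$ have logarithmic time derivatives $O(1/x)$. Hence $|\dot N|\le Cx^{-1/2}N$.

Join the four channel forms $N^2$ to the Euclidean form by a smooth partition of unity on $2\le\max(|x|,|y|)\le3$. In the compact central region all coefficients are bounded uniformly in $\kappa$. The resulting norm therefore satisfies
$$|\dot N|\le C(1+|q|)^{-1/2}N$$
everywhere on $\Sigma$. It agrees with the Euclidean norm up to fixed powers of $1+|q|$, and $|q(t)|\le|q(0)|+t$. This proves the first part of (3).

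The function $(1+|q|)^{-1/2}$ is integrable over $\{|xy|\le1\}$. Birkhoff's theorem for $\sigma$-finite measures and Fatou's lemma now give the second part of (3). Markov's inequality gives the bound on $\mu\{\lambda>s\}$.

The allowed region contains $\{1\le x\le\kappa^{-1/4},\ |y|\le1/(2x)\}$ and its three symmetric copies. Thus $\mu(\Sigma)\ge2\pi\log(1/\kappa)$, which is infinite for $\kappa=0$. For $\alpha<1$ the shell is compact, and almost every orbit has at most one positive exponent. Ruelle's inequality [14] bounds $h$ by the mean of that exponent, which gives (4). ∎

In particular, at $\alpha=1$ the exponent vanishes almost everywhere on any ergodic component of infinite volume, because $\{\lambda>s\}$ is invariant and has finite volume. Theorem 1 does not dispute the value computed in [3] at $\alpha=0.99$. It shows that this value cannot persist as a microcanonical mean when $\alpha\to1$, and that the estimate $1/h$ of the thermalization time diverges.

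The mean vanishes because the channels carry almost all the volume and little of the instability. The same channels also produce a large set of chaotic orbits.

**Theorem 2.** *There is $s_0>0$ with the following property. If $0<s\le s_0$ and $0\le1-\alpha\le s^9$, the points $z\in\Sigma$ with bounded forward orbit and*
$$\lim_{t\to\infty}\frac1t\log\|D\varphi^t(z)\|=s$$
*form a set of Hausdorff dimension at least $3-6/\log(1/s)$. Consequently*
$$\dim_H\{\lambda>0\}=3\quad\text{for }\alpha=1,\qquad \dim_H\{\lambda>0\}\ge3-\frac{54}{|\log(1-\alpha)|}\quad\text{for }\alpha<1\text{ close to }1.$$

The proof needs the return map together with its derivative. Let $R$ be large and put $S^\pm=\Sigma\cap\{x=R,\ \pm v>0\}$, with coordinates $L=\log I$ and $\theta$. An orbit that leaves $S^-$ with small $I$ passes through the centre and reaches $x=-R$. We identify that point with a point of $S^+$ through the symmetry $(x,p_x)\mapsto(-x,-p_x)$. The orbit then makes an excursion into the channel and returns to $S^-$.

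**Lemma 1 (passage).** *For each large $R$, the passage $S^-\to S^+$ takes time $2R+O(I+\kappa)$ and has the form*
$$L_+=L+\log f(\theta)+O(I+\kappa),\qquad \theta_+=\chi(\theta)+O(I+\kappa).$$
*The errors are bounded in $C^1$, with constants depending on $R$, and $\chi'=1/f$. There is a closed arc $A$, shorter than $\pi/2$, on which $f$ increases from $1/5$ to $5$ and $3/4\le(\log f)'\le6$.*

*Proof.* Put $y=\sqrt I\,\hat y$, where $I$ is the initial action. Then
$$\ddot x=-Ix\hat y^2-\kappa x^3,\qquad \ddot{\hat y}=-x^2\hat y-\kappa I\hat y^3.$$
These equations and their initial data are smooth in $(I,\kappa,\theta)$ up to $I=\kappa=0$. There the solution has $x=-t$ for $-R\le t\le R$, and $\ddot{\hat y}+t^2\hat y=0$.

Let $M\in SL(2,\mathbb R)$ carry $W(-R)$ to $W(R)$ for this linear equation, with $|t|$ in place of $x$ in the definition of $W$. Smooth dependence on parameters and the identity $\partial_L=I\partial_I$ give the stated form. Here $\sqrt{f(\theta)}$ and $\chi(\theta)$ are the length and angle of $M(\sin\theta,\cos\theta)$, and $\det M=1$ gives $\chi'=1/f$.

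The even and odd solutions of the linear equation are $\sqrt{|t|}\,J_{-1/4}(t^2/2)$ and $\operatorname{sgn}(t)\sqrt{|t|}\,J_{1/4}(t^2/2)$. By the Bessel asymptotics, their vectors $W(R)$ have lengths tending to $2/\sqrt\pi$ and mutual angle tending to $\pi/4$. By parity, the combination with coefficients $a,b$ has
$$|W(\pm R)|^2=\tfrac4\pi\big(a^2+b^2\pm\sqrt2\,ab\big)+o(1)(a^2+b^2).$$
So the extreme values of $f$ tend to $3\pm2\sqrt2$, and
$$f=\beta+\sqrt{\beta^2-1}\,\cos(2\theta-\theta_0),\qquad \beta\to3\ \text{ as }R\to\infty.$$
The range of $f$ thus contains $[1/5,5]$. On an increasing branch, $(\log f)'=2\sqrt{2\beta/f-1-1/f^2}$. For $\beta=3$ and $1/5\le f\le5$ this lies in $[4/5,4\sqrt2]$, and the lemma follows. ∎

**Lemma 2 (excursion).** *Let $R$ be large, and start on $S^+$ with $0<I_+\le R^{-3}$ and $\kappa\le I_+^7$. Then the orbit returns transversally to $S^-$, and the following hold with absolute constants.*

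*(a) Throughout the excursion, $L=L_++O(R^{-2})$ and $x\le2/I_+$. The duration is $(2/I_+)(1+O(R^{-2}))$, and $\int x^{-1/2}dt\le CI_+^{-1/2}$. There are two instants at which $x\ge c/I_+$ and, respectively, $v\ge1/2$ and $v\le-1/2$.*

*(b) If a tangent vector to $S^+$ satisfies $|\delta\theta_+|\le10|\delta L_+|$, its image on $S^-$ satisfies*
$$\delta\theta_-=-\frac{4}{3I_+^2}\big(1+O(R^{-2})\big)\,\delta L_+,\qquad |\delta L_-|\le CR^{-2}|\delta\theta_-|.$$

*Proof.* We work in the region $x\ge R$, $\kappa x^6\le1$. Put
$$\xi=\log x,\qquad \rho^2=v^2+2Ix,\qquad v=\rho\tanh u.$$
Then $(\xi,u,\theta)$ are coordinates on the shell. In (5), (6) and the formulas leading to them, $O(x^{-k})$ denotes a function bounded by $Cx^{-k}$ together with its first derivatives in these coordinates.

The energy relation reads $\rho^2=1-\kappa(x^4+y^4)/2$, with $y=\rho\sin\theta/(x\cosh u)$. It gives $\rho=1+O(x^{-2})$. From (2) and $\dot v=-2I\sin^2\theta-\kappa x^3$ we find
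$$\dot\xi=\frac{\rho\tanh u}{x},\qquad \dot\theta=x+\frac{v\sin2\theta}{2x}+\frac{\kappa y^2\sin^2\theta}{x},$$
$$\rho\dot u=-\frac{\rho^2\sin^2\theta}{x}-\kappa x^3+\frac{\kappa vy^2\sin2\theta}{2x}.$$
Take $\theta$ as the independent variable, and set
$$w=u-\frac{\sin2\theta}{4x^2},\qquad j=-\xi-\log(2\cosh^2w).$$
Then
$$\frac{d\xi}{d\theta}=\frac{\tanh w}{x^2}+O(x^{-4}),\qquad \frac{dw}{d\theta}=-\frac1{2x^2}+O(x^{-4}),\qquad \frac{dj}{d\theta}=O(x^{-4}), \tag{5}$$
$$L=j+O(x^{-2}),\qquad v=\tanh w+O(x^{-2}). \tag{6}$$
The change from $(\xi,u,\theta)$ to $(j,w,\theta)$ and its inverse have bounded derivatives, so the error bounds hold in either system. Along the orbit define $\tau$ by $d\tau=d\theta/x^2$, starting from $\tau=0$. In the rest of this proof a prime means $d/d\tau$.

*The orbit.* Follow it as long as $x\ge R$ and $|j-j(0)|\le1$. During this time $x\le2/I_+$, so $\kappa x^6\le1$ does hold. Moreover $-1\le w'\le-1/4$ and
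$$x=\frac{e^{-j}}{2\cosh^2w}\asymp R\,e^{2(w(0)-|w|)}. \tag{7}$$
It follows that
$$\int x^{-2}\,d\tau\le CR^{-2}. \tag{8}$$
Hence $j-j(0)=O(R^{-2})$, and the restriction on $j$ is never reached.

Since $w$ decreases at a definite rate, (7) forces a return to $x=R$. The return cannot occur while $w\ge1$, where $\xi'>0$. Nor can it occur while $|w|\le1$, where $x\asymp1/I_+\ge R^3$. So it occurs with $w<-1$ and is transversal.

At both ends $1-|\tanh w|=O(RI_+)=O(R^{-2})$. We also have $dt=x\,d\tau\,(1+O(R^{-2}))$ and $d\tau=-2\,dw\,(1+O(R^{-2}))$. The integrals of $\cosh^{-1}w$, $\cosh^{-2}w$ and $\cosh^{-4}w$ over $\mathbb R$ are $\pi$, $2$ and $4/3$. These facts give (a), the two instants being $w=\pm1$. They also give the total phase
$$\Phi=\int x^2\,d\tau=\frac{2}{3I_+^2}\big(1+O(R^{-2})\big)\ge\tfrac12R^6. \tag{9}$$

*The variation.* Let $\delta j,\delta w,\delta\xi$ be variations at fixed $\theta$, and put $\zeta=x^2\delta w$. Since $\delta\xi=-\delta j-2\tanh w\,\delta w$, the equations (5) give
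$$\delta j'=O(x^{-2})\,\delta j+O(x^{-4})\,\zeta,\qquad \zeta'=-x^2\big(1+O(x^{-2})\big)\delta j+O(x^{-2})\,\zeta. \tag{10}$$
In the second equation the terms $\pm2\zeta\tanh w$ have cancelled.

Normalize $\delta L_+=1$. Along the section, $j$ varies by $1+O(R^{-2})$ and $w$ by $O(1)$, by (6) and $\delta\xi=0$. Passing to fixed $\theta$ subtracts $\delta\theta_+$ times the right sides of (5). Therefore $\delta j(0)=1+O(R^{-2})$ and $\zeta(0)=O(R^2)$.

Put $\Theta(\tau)=R^2+\int_0^\tau x^2d\tau$. We claim that
$$\int_0^\tau\Theta x^{-4}\,d\tau\le C\big(R^{-2}+\Theta(\tau)x(\tau)^{-4}\big). \tag{11}$$
While $w\ge0$, (7) gives $\Theta\le Cx^2$, and (8) applies. While $w\le0$, the function $\Theta$ increases and $x^{-4}$ grows exponentially in the sense of (7). This proves (11).

Let $Z$ be the supremum of $|\zeta|/\Theta$ over the excursion, which is finite. Variation of constants in the first equation of (10), together with (8) and (11), gives
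$$\delta j=1+O\big((1+Z)R^{-2}\big)+O\big(Z\Theta x^{-4}\big).$$
Insert this in the second equation, integrate, and use (8) again:
$$\zeta=-\Theta+O(R^2)+O\big((1+Z)R^{-2}\Theta\big).$$
Thus $Z\le C+C(1+Z)R^{-2}$, and so $Z\le C$ for large $R$.

At the exit, (9) now gives $\zeta=-\Phi(1+O(R^{-2}))$ and $\delta j=O(\Phi R^{-4})$. Hence $\delta\xi=-2\Phi R^{-2}(1+O(R^{-2}))$. Since $d\xi/d\theta=-R^{-2}(1+O(R^{-2}))$ there, the exit phase varies by
$$\delta\theta_-=-\frac{\delta\xi}{d\xi/d\theta}=-2\Phi\big(1+O(R^{-2})\big).$$
Along $S^-$, the variation of $j$ is $\delta j+\delta\theta_-\,dj/d\theta=O(\Phi R^{-4})$. Then (6) gives $\delta L_-=O(\Phi R^{-2})$, which proves (b). ∎

Now fix $R$ large and then $I_*$ small. The return map $F:(L,\theta)\mapsto(\bar L,\bar\theta)$ of $S^-$ and its return time $T$ are smooth on
$$\mathcal D=\{\theta\in A,\ 0<I\le I_*,\ \kappa\le I^8\}.$$
Call $m=\delta L/\delta\theta$ the slope of a tangent vector. If $|m|\le1/10$, Lemma 1 gives $0.6\le\delta L_+/\delta\theta\le6.2$ and $|\delta\theta_+|\le6|\delta\theta|$, so Lemma 2(b) applies. On $\mathcal D$ we obtain
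$$|\bar L-L-\log f(\theta)|\le\tfrac1{100},\qquad |\log(T\bar I/2)|\le\tfrac1{100}, \tag{12}$$
and, for $|m|\le1/10$,
$$|\bar m|\le\frac1{10},\qquad \frac{1}{2\bar I^2}\le\Big|\frac{\delta\bar\theta}{\delta\theta}\Big|\le\frac{10}{\bar I^2},\qquad \Big|\frac{\partial\bar m}{\partial m}\Big|\le\frac12. \tag{13}$$
For the last inequality, note that $\partial\bar m/\partial m=\det DF/(\delta\bar\theta/\delta\theta)^2$. The map preserves the area $dI\,d\theta$, so $|\det DF|=I/\bar I\le6$.

A *curve of level* $\eta$ is a $C^1$ graph $L=\ell(\theta)$ over $A$ with $|\ell'|\le1/10$ and $|\ell-\log\eta|\le1/4$.

**Lemma 3 (branching).** *Let $\eta$ be small and $|\log(\bar\eta/\eta)|\le1$. Every curve of level $\eta$ in $\mathcal D$ contains at least $\bar\eta^{-2}/1000$ disjoint closed subarcs that $F$ maps onto curves of level $\bar\eta$. They lie in one subarc on which $2\le|d\bar\theta/d\theta|\le17\bar\eta^{-2}$. Their images are separated by at least $1$ in the lifted angle $\bar\theta$.*

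*Proof.* The function $\Lambda=\ell+\log f$ increases on $A$ with $\Lambda'\le7$. Its range contains every number within $\log5-1/4>6/5$ of $\log\eta$. So $|\Lambda-\log\bar\eta|\le1/5$ on an interval of length at least $2/35$.

On that interval, (12) gives $|\bar L-\log\bar\eta|\le1/4$. By (13), the image is a graph of slope at most $1/10$, and $0.3\bar\eta^{-2}\le|d\bar\theta/d\theta|\le17\bar\eta^{-2}$. Hence $\bar\theta$ sweeps out an interval of length at least $0.017\bar\eta^{-2}$. For small $\bar\eta$ this interval contains at least $\bar\eta^{-2}/1000$ translates of $A$ by multiples of $2\pi$. Take their preimages. ∎

We use two standard facts about dimension.

(i) Consider a nested family of closed intervals in which each interval of generation $n-1$ contains at least $\nu_n\ge2$ intervals of generation $n$, separated by gaps of length at least $\gamma_n$, where $\gamma_n$ decreases. Then the limit set has dimension at least [15, Example 4.6]
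$$\liminf_{n\to\infty}\frac{\log(\nu_1\cdots\nu_{n-1})}{-\log(\nu_n\gamma_n)}.$$

(ii) If a subset of $\mathbb R\times\mathbb R^2$ has fibres of dimension at least $d$ over every point of an open subset of $\mathbb R^2$, then it has dimension at least $d+2$. This follows from Eilenberg's inequality [16, 2.10.25] and requires no measurability.

Take small levels $\eta_0,\eta_1,\dots$ with $|\log(\eta_{n+1}/\eta_n)|\le1$, such that all curves of these levels lie in $\mathcal D$. Apply Lemma 3 repeatedly to a horizontal curve $L=\text{const}$ of level $\eta_0$. This gives a Cantor set of points whose $n$th return lies on a curve of level $\eta_n$, for every $n$. In (i) we may take
$$\nu_n=\big\lceil\eta_n^{-2}/1000\big\rceil,\qquad \gamma_n=\prod_{k=1}^n\frac{\eta_k^2}{17}.$$
Now let the constant value of $L$ vary, and let the points flow for a short time. Since $\log1000<7$ and $\log17<3$, facts (i) and (ii) show that these orbits fill a subset of $\Sigma$ of dimension at least
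$$3-5\Big/\liminf_{n\to\infty}\frac1n\sum_{k=1}^n\log\frac1{\eta_k}. \tag{14}$$

*Proof of Theorem 2.* Define a small $\eta<s$ by $\eta\log(1/\eta)=s$. We start at level $\eta$ and afterwards use only the two levels $\eta^\pm=e^{\pm1/2}\eta$. If $s$ is small and $\kappa\le s^9$, then $\mathcal D$ contains the compact rectangle $\{\theta\in A,\ |L-\log\eta|\le3/4\}$, and hence all the curves that occur.

Let $e_n=\log|d\theta_n/d\theta_{n-1}|$ be the expansion along the curve at the $n$th return, and let $T_n$ be the duration of that return. By (12) and (13),
$$e_n=2\log\frac1\eta+O(1),\qquad e^{-0.26}\le\frac{\eta_nT_n}{2}\le e^{0.26}.$$
For small $\eta$, therefore, $e_n-sT_n$ is positive if $\eta_n=\eta^+$ and negative if $\eta_n=\eta^-$.

Put $D_n=\sum_{k\le n}(e_k-sT_k)$. On each interval of generation $n$, choose $\eta_{n+1}=\eta^-$ if $D_n>0$ at its midpoint, and $\eta_{n+1}=\eta^+$ otherwise.

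The oscillation of $D_n$ on such an interval is bounded by a constant $K$ that does not depend on $n$. Indeed, for $k\le n$ the $k$th images of two of its points are at distance $O(2^{k-n})$. By the last part of (13) and the smoothness of $F$ on the rectangle, the differences $\sigma_k$ of their slopes satisfy
$$\sigma_0=0,\qquad \sigma_{k+1}\le\tfrac12\sigma_k+C_\eta2^{k-n}.$$
So the distances and the slope differences both have bounded sums. The quantity $e_k-sT_k$ is a Lipschitz function of the preceding point and slope, and the bound on the oscillation follows.

Whenever $|D_n|>K$ at a point, the next increment thus has the sign opposite to $D_n$. The increments are bounded, so $D_n$ is bounded on the limit set. With $t_n=T_1+\dots+T_n$, this says
$$\sum_{k\le n}e_k=st_n+O(1).$$

Next we pass to the full derivative. The vectors of slopes $0$ and $1/10$ form a basis. By (13) their slopes approach each other exponentially, so they grow at comparable rates. Hence $\|DF^n\|\asymp e^{st_n}$.

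On vectors tangent to the section, $D\varphi^{t_n}$ differs from $DF^n$, up to the reflection, by a multiple of the Hamiltonian vector field $X_H$. That multiple is the variation of $t_n$, which is $O(\sum_{k<n}\|DF^k\|)=O(\|DF^n\|)$.

The two remaining directions are $X_H$ and the scaling field $X=(q,2p)$, which is transverse to $\Sigma$. The flow carries them to $X_H$ and $X+tX_H$. The orbit and its return times are bounded, so $t^{-1}\log\|D\varphi^t\|\to s$.

Finally, whichever levels are chosen, (i) applies with
$$\nu_n\ge\frac{\eta^{-2}}{1000e},\qquad \gamma_n=\Big(\frac{\eta^2}{17e}\Big)^n.$$
The Cantor set on each horizontal curve therefore has dimension at least
$$\frac{2\log(1/\eta)-8}{2\log(1/\eta)+4}\ge1-\frac6{\log(1/s)}.$$
Fact (ii) adds $2$. The last two assertions of the theorem follow on letting $s\to0$ and on taking $s=(1-\alpha)^{1/9}$, respectively. ∎

We turn to thermalization, and from now on $\alpha=1$. As in [3], equipartition means that the time averages of $E_1^2$, $E_2^2$ and $B_3^2$ all tend to $2\varepsilon/3$. On $\Sigma$ this reads
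$$\langle p_x^2\rangle_t,\quad\langle p_y^2\rangle_t,\quad\langle x^2y^2\rangle_t\ \longrightarrow\ \tfrac13. \tag{15}$$
The classical virial identities are $\frac d{dt}(xp_x)=p_x^2-x^2y^2$ and $\frac d{dt}(yp_y)=p_y^2-x^2y^2$. Let $\Delta_x,\Delta_y$ be the increments of $xp_x,yp_y$ over $[0,t]$. Using $p_x^2+p_y^2+x^2y^2=1$, we get
$$\langle p_x^2\rangle_t=\frac13+\frac{2\Delta_x-\Delta_y}{3t},\qquad \langle p_y^2\rangle_t=\frac13+\frac{2\Delta_y-\Delta_x}{3t},\qquad \langle x^2y^2\rangle_t=\frac13-\frac{\Delta_x+\Delta_y}{3t}. \tag{16}$$
So (15) holds whenever $|q(t)|/t\to0$. The difficulty is that the channels allow motion at nearly unit speed for arbitrarily long times.

**Theorem 3.** *For every probability distribution on $\Sigma$ that has a density with respect to $\mu$, the limits (15) hold in probability. If the density is bounded below by a positive constant near the point $q=0$, $p=(1,0)$, then for all large $t$*
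$$\operatorname{Prob}\{\langle p_x^2\rangle_t>2/3\}\ge c/t.$$

*Proof.* By (16), it suffices for the first part to show that
$$\mu\{z\in U:|q(t)|\ge\sigma t\}\to0$$
for every bounded measurable $U\subset\Sigma$ and every $0<\sigma<1$.

Let $B_t=\Sigma\cap\{\sigma t/2\le|q|\le3t\}$. The channels have width $O(1/|q|)$, so $\mu(B_t)\le C_\sigma$ for large $t$. Suppose that $z\in U$, $|q(t)|\ge\sigma t$ and $t$ is large. Since $|p|\le1$, we have $\varphi^{t+r}z\in B_t$ for all $0\le r\le\sigma t/2$. Averaging over $r$ and using the invariance of $\mu$ gives
$$\mu\{z\in U:|q(t)|\ge\sigma t\}\le\int_\Sigma G_t\cdot(1_{B_t}\circ\varphi^t)\,d\mu,\qquad G_t=\frac2{\sigma t}\int_0^{\sigma t/2}1_U\circ\varphi^{-r}\,dr.$$
By von Neumann's mean ergodic theorem, which holds also for infinite measures, $G_t$ converges in $L^2(\mu)$ to an invariant function $G$. By the Cauchy-Schwarz inequality and the invariance of $G$, the right side is at most
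$$C_\sigma^{1/2}\big(\|G_t-G\|_2+\|G\,1_{B_t}\|_2\big).$$
Both terms tend to zero, the second because $B_t$ eventually leaves every bounded set.

For the second part, take the orbits that cross $S^+$ with $I_+\le1/(100t)$, at a time lying in a small fixed interval around $R$. For large $t$, their initial points lie in the given neighbourhood. In this flow box $\mu$ is the product of $dI\,d\theta$ and time, so they have measure at least $c/t$.

By Lemma 2(a), their excursion lasts longer than $t$, and during it $\dot p_x=-2I\sin^2\theta\ge-4I_+$. Hence $p_x\ge0.9$ on $[0,t]$ for large $t$, and $\langle p_x^2\rangle_t>2/3$. ∎

Thus the probability of a fixed departure from equipartition does not decay exponentially, at the rate $\lambda$ or at any other rate. For single orbits, chaos and equipartition are unrelated in the following sense.

**Theorem 4.** *Divide $\Sigma$ into four classes according to whether $\lambda>0$ or $\lambda=0$, and whether (15) holds or fails. Each class has Hausdorff dimension $3$.*

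*Proof.* Since $\kappa=0$, every small level is allowed in (14). Fix a small $\eta$. Constants below may depend on it. By Lemmas 1 and 2, the $n$th return has the following properties:

- it lasts a time $\asymp1/\eta_n$;
- it stays in $|q|\le C/\eta_n$;
- it contributes at most $C\eta_n^{-1/2}$ to $\int(1+|q|)^{-1/2}dt$.

We also have a criterion for the failure of (15). Suppose that $\eta_n\to0$ and $t_n\le C/\eta_n$ along a subsequence. At the two instants of Lemma 2(a) we then have $xp_x\ge ct$ and $xp_x\le-ct$, respectively, while $yp_y=I\sin2\theta$ is bounded. By (16), $\langle p_x^2\rangle_t$ has no limit.

*Positive exponent, with equipartition.* The orbits of Theorem 2 are bounded, so they satisfy (15). Let $s\to0$.

*Zero exponent, with equipartition.* Take $\eta_n=\eta/(n+1)$. Then $t_n\asymp n^2$ and $|q|=O(n)$ during the $n$th return, so (15) holds. The integral of $(1+|q|)^{-1/2}$ up to $t_n$ is $O(n^{3/2})$, so $\lambda=0$ by (3). The bound (14) equals $3$.

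*Zero exponent, without equipartition.* Take $\eta_n=\eta e^{-n}$. Then $t_n\asymp1/\eta_n\asymp e^n$, so (15) fails by the criterion. The integral is $O(e^{n/2})$, so $\lambda=0$ by (3). Again (14) equals $3$.

*Positive exponent, without equipartition.* Put $n_k=\lfloor e^k\rfloor$ for $k\ge3$, and take
$$\eta_n=\eta e^{-r_n},\qquad r_n=\max_{k\ge3}\max\{k-|n-n_k|,\,0\}.$$
Then $|r_{n+1}-r_n|\le1$, and summing geometric series gives $t_n\le Cn$. At $n=n_k$ this says $t_n\le C/\eta_n$, so (15) fails.

There are infinitely many $n$ with $r_n=0$. At these returns the orbit lies in a fixed compact subset of $S^-$, and $\|D\varphi^{t_n}\|\ge c\|DF^n\|\ge c\,2^n$. Hence $\lambda>0$. The bound (14) is at least $3-5/\log(1/\eta)$, and we let $\eta\to0$. ∎

To summarize, the law $\lambda\propto(g^2\varepsilon)^{1/4}$ is exact, but in the Yang-Mills limit it has no single positive coefficient. The microcanonical mean of the coefficient tends to zero, while every small positive value occurs on a set of nearly full dimension. Equipartition of electric and magnetic energy holds in probability for every ensemble with a density, and its proof uses no chaos.

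We have not proved that $\{\lambda>0\}$ has positive volume, so (4) has no matching lower bound. The analogous question for the standard map at large parameters was settled only recently [17,18]. Those proofs need strong expansion on most of phase space, whereas (13) controls only orbits of small action.
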